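\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{A short proof of a theorem of Ru\'e and Spiegel\\ on multivariate linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ru\'e and Spiegel showed that, if each of $k_1,\dots,k_d\geq 2$ is a product of distinct members of a fixed family of pairwise co-prime integers, then the number of solutions of $k_1a_1+\dots+k_da_d=n$ in an infinite set of non-negative integers is never eventually constant. We give a short algebraic proof, which reduces the statement to a divisibility between two polynomials in one variable. The proof only needs a prime factor of the smallest coefficient that divides no other coefficient to a higher power. It therefore also yields a theorem of Li and Ma, as well as cases covered by neither result.
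\end{abstract}

\section{Introduction}

Given $k_1,\dots,k_d\in\NN$ and an infinite set $\mA\subseteq\NN_0$, consider the representation function
\begin{equation*}
	r_{\mA}(n)=r_{\mA}(n;k_1,\dots,k_d)=\#\big\{(a_1,\dots,a_d)\in\mA^d : k_1a_1+\dots+k_da_d=n\big\}.
\end{equation*}
A problem of S\'ark\"ozy and S\'os~\cite[Problem 7.1]{SarkozySos} is to determine the coefficients for which some $\mA$ makes this function eventually constant. Moser~\cite{Moser} found such a set for each pair $(1,k)$ with $k\geq 2$, and Cilleruelo and Ru\'e~\cite{CillerueloRue} proved that no other pair admits one.

In more variables there are partial answers. Kiss and S\'andor~\cite{KissSandor} classified the tuples of distinct coefficients for which $r_{\mA}$ can be identically $1$. In the negative direction, Ru\'e~\cite{Rue} excluded the tuples in which the multiplicities of the coefficients have a common factor. Li and Ma~\cite{LiMa} excluded those in which some prime power divides the smallest coefficient but none of the larger ones. This includes pairwise co-prime $k_1,\dots,k_d\geq 2$, but not, for example, $(2,3,6)$. The latter is covered by the main theorem of~\cite{RueSpiegel}, which is the subject of this note.

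\begin{theorem}[Ru\'e and Spiegel] \label{thm:RS}
	Suppose that $k_i=q_1^{b(i,1)}\cdots q_m^{b(i,m)}\geq 2$ for $1\leq i\leq d$, where the integers $q_1,\dots,q_m\geq 2$ are pairwise co-prime and all $b(i,j)\in\{0,1\}$. Then there is no infinite set $\mA\subseteq\NN_0$ for which $r_{\mA}(n;k_1,\dots,k_d)$ is eventually constant.
\end{theorem}

We prove it in the following stronger form, where $v_p$ denotes the $p$--adic valuation.

\begin{theorem} \label{thm:main}
	Let $k_1$ be the smallest of $k_1,\dots,k_d\in\NN$, and suppose that some prime $p\mid k_1$ satisfies $v_p(k_i)\leq v_p(k_1)$ for all $i$. Then there is no infinite set $\mA\subseteq\NN_0$ for which $r_{\mA}(n;k_1,\dots,k_d)$ is eventually constant.
\end{theorem}

To deduce Theorem~\ref{thm:RS}, order the coefficients so that $k_1$ is the smallest and take any prime $p\mid k_1$. It divides exactly one $q_j$, and $b(1,j)=1$ for that $j$, so $v_p(k_i)=b(i,j)\,v_p(q_j)\leq v_p(k_1)$ for all $i$. Theorem~\ref{thm:main} also contains the theorem of Li and Ma, and it applies to tuples such as $(4,5,6,12)$ that satisfy neither of the two earlier hypotheses.

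Generating functions were brought to questions of this kind by Dirac~\cite{Dirac}, and the focus on cyclotomic factors comes from~\cite{CillerueloRue}. Ru\'e and Spiegel use radial limits to assign to the generating function of $\mA$ a multiplicity at roots of unity. They construct these multiplicities by one induction and analyse the resulting $m$--dimensional recurrence by another. The closest precedent for our argument is the work of Li and Ma. The ideas of working with formal logarithmic derivatives, discarding the non-cyclotomic factors, recording the exponents of the binomials $1-z^n$ and isolating the smallest coefficient all appear in~\cite{LiMa}, where they are carried out in a ring of fractional power series developed for the purpose.

Two observations make the present proof short. First, a single linear functional removes the non-cyclotomic factors and leaves an identity $C=DE$ between formal Dirichlet series, with $C$ and $D$ finite (Section~\ref{sec:div}). Second, while both earlier proofs aim to show that their counterpart of $E$ is finite, it is enough to bound its degree in the single variable $p^{-s}$. This follows by looking at a least counterexample (Section~\ref{sec:proof}). We need no limits, no fractional power series and no induction on $m$, and we use no result from the papers cited above.

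\section{Preliminaries} \label{sec:prel}

\paragraph{Generating functions.} Suppose that $\mA$ is infinite and that $r_{\mA}$ is eventually constant. The constant is positive, since infinitely many integers are represented. Translating $\mA$ only shifts $r_{\mA}$, so we may assume that $0\in\mA$. The formal power series $f(z)=\sum_{a\in\mA}z^a$ then satisfies $f(0)=1$ and
\begin{equation*}
	f(z^{k_1})\cdots f(z^{k_d})=\sum_{n\geq 0}r_{\mA}(n)\,z^n=\frac{P(z)}{1-z},
\end{equation*}
where $P\in\ZZ[z]$, $P(0)=1$, and $P(1)\neq 0$ is the eventual value of $r_{\mA}$.

\paragraph{Cyclotomic polynomials.} For $n\geq 2$, the minimal polynomial over $\QQ$ of a primitive $n$--th root of unity is $\Phi_n(z)=\prod_{h\mid n}(1-z^h)^{\mu(n/h)}$. After extracting all such factors from $P$, we can therefore write
\begin{equation} \label{eq:product}
	f(z^{k_1})\cdots f(z^{k_d})=U(z)\prod_{n\geq 1}(1-z^n)^{c_n}.
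\end{equation}
Here the $c_n$ are integers, only finitely many of them non-zero, and $U$ is a finite product of factors $1-\alpha z$ in which $\alpha\in\CC$ is not a root of unity. At $z=1$ each $1-z^n$ has a simple zero, $U$ does not vanish, and $P(z)/(1-z)$ has a simple pole. Hence
\begin{equation} \label{eq:sum}
	\sum_{n\geq 1}c_n=-1.
\end{equation}

\paragraph{Dirichlet series.} The formal series $\sum_{n\geq 1}a_nn^{-s}$ with $a_n\in\CC$ form a commutative ring under the rule $k^{-s}n^{-s}=(kn)^{-s}$, and those with $a_1\neq 0$ are invertible. The series with finitely many non-zero terms, called \emph{Dirichlet polynomials}, form a subring.

\medskip

The following lemma provides the functional that will remove $U$ from~\eqref{eq:product}.

\begin{lemma} \label{lemma:functional}
	Let $M\in\NN$ and $T=\{1,1+M,1+2M,\dots\}$. On the vector space of all functions $T\to\CC$ there is a linear functional $L$ such that $L(t\mapsto 1)=1$ and $L(t\mapsto\beta^t)=0$ for every $\beta\in\CC$ that is not a root of unity.
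\end{lemma}

\begin{proof}
	It suffices to show that the constant function $1$ is not in the span of these exponentials. Suppose that $1=\sum_j\gamma_j\beta_j^t$ for all $t\in T$, where the sum is finite and no $\beta_j$ is a root of unity. Let $S$ be the shift $(Su)(t)=u(t+M)$. The operator $\prod_j(S-\beta_j^M)$ annihilates the right-hand side, but sends the left-hand side to $\prod_j(1-\beta_j^M)\neq 0$, a contradiction.
\end{proof}

\section{A divisibility relation} \label{sec:div}

We now turn~\eqref{eq:product} into a relation between the Dirichlet polynomials
\begin{equation*}
	C=\sum_{n\geq 1}c_nn^{-s} \qquad\text{and}\qquad D=k_1^{-s}+\dots+k_d^{-s}.
\end{equation*}
This step is valid for arbitrary $k_1,\dots,k_d\in\NN$.

\begin{proposition} \label{prop:divides}
	If a formal power series $f$ with $f(0)=1$ satisfies~\eqref{eq:product}, then $C=DE$ for some formal Dirichlet series $E$.
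\end{proposition}

\begin{proof}
	Let $M$ be a common multiple of $k_1,\dots,k_d$ and of all $n$ with $c_n\neq 0$, and take $T$ and $L$ from Lemma~\ref{lemma:functional}. For $F\in 1+z\,\CC[[z]]$ with formal logarithm $\log F=\sum_{n\geq 1}\ell_nz^n$, define
	\begin{equation*}
		\Lambda(F)=\sum_{n\geq 1}L\big(t\mapsto t\,\ell_{nt}\big)\,n^{-s}.
	\end{equation*}
	This map has three properties.
	\begin{enumerate}[label=(\alph*)]
		\item $\Lambda(FG)=\Lambda(F)+\Lambda(G)$, because $L$ is linear.
		\item $\Lambda(F(z^k))=k^{-s}\Lambda(F)$ whenever $k\mid M$. Indeed, each $t\in T$ is co-prime to $k$, so the coefficient of $z^{nt}$ in $\log F(z^k)$ is $\ell_{(n/k)t}$ if $k\mid n$ and is $0$ otherwise.
		\item $\Lambda(1-\alpha z)=0$ if $\alpha$ is not a root of unity, whereas $\Lambda(1-z)=-\sum_{n\geq 1}\frac1n\,n^{-s}$ is invertible. Indeed, for $F=1-\alpha z$ we have $t\,\ell_{nt}=-(\alpha^n)^t/n$, so both values are given by Lemma~\ref{lemma:functional}.
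	\end{enumerate}
	Applying $\Lambda$ to~\eqref{eq:product} thus gives $D\cdot\Lambda(f)=C\cdot\Lambda(1-z)$, and we take $E=\Lambda(f)/\Lambda(1-z)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}} \label{sec:proof}

Let $k_1,\dots,k_d$ and $p$ be as in Theorem~\ref{thm:main}, and put $v=v_p(k_1)\geq 1$. Since $v_p(kn)=v_p(k)+v_p(n)$, the formula
\begin{equation*}
	\pi\Big(\sum_n a_nn^{-s}\Big)=\sum_n a_n\,x^{v_p(n)}
\end{equation*}
defines a ring homomorphism from the Dirichlet polynomials to $\CC[x]$. We cannot apply it directly to $C=DE$, because $E$ may have infinitely many terms. The next lemma shows that the divisibility is preserved nonetheless.

\begin{lemma} \label{lemma:onevariable}
	If $C=DE$ for a formal Dirichlet series $E$, then $\pi(D)$ divides $\pi(C)$ in $\CC[x]$.
\end{lemma}

\begin{proof}
	Write $E=\sum_n e_nn^{-s}$, and choose $N\geq 1$ such that $c_n=0$ for all multiples $n$ of $p^N$. We claim that $e_n=0$ for these $n$ as well. Otherwise, let $n$ be the least multiple of $p^N$ with $e_n\neq 0$. Comparing coefficients in $C=DE$ gives
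	\begin{equation*}
		0=c_{k_1n}=\sum_{i\,:\,k_i\mid k_1n}e_{k_1n/k_i}.
	\end{equation*}
	Each index $k_1n/k_i$ in this sum is a multiple of $p^N$, because $v_p(k_i)\leq v_p(k_1)$. So the terms with $k_i>k_1$ vanish by the minimality of $n$. What remains is $\#\{i:k_i=k_1\}\cdot e_n\neq 0$, and this contradiction proves the claim.

	The rest is long division in the variable $p^{-s}$. Every Dirichlet series $X$ can be written uniquely as $\sum_{j\geq 0}X_j\,p^{-js}$, where each $X_j$ is a Dirichlet series supported on the integers co-prime to $p$. In this notation $E_j=0$ for $j\geq N$ and $D_j=0$ for $j>v$. Setting $B=D_v$, we obtain from $C=DE$ that
	\begin{equation*}
		B\,E_j=C_{j+v}-D_{v-1}E_{j+1}-\dots-D_0E_{j+v} \qquad\text{for all } j\geq 0.
	\end{equation*}
	Multiplying by $B^{N-j-1}$, we see successively for $j=N-1,\dots,0$ that $B^{N-j}E_j$ is a Dirichlet polynomial. Hence so is $B^NE$, and we may apply $\pi$ to $B^NC=D\cdot B^NE$ to get
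	\begin{equation*}
		\pi(B)^N\,\pi(C)=\pi(D)\,\pi(B^NE).
	\end{equation*}
	The lemma follows, since $\pi(B)=\#\{i:v_p(k_i)=v\}$ is a non-zero constant.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:main}.} Suppose that $r_{\mA}$ is eventually constant for some infinite $\mA$. Every large integer is then represented, so some $k_i$ is not divisible by $p$. Consequently both $x^0$ and $x^v$ occur in $\pi(D)=\sum_i x^{v_p(k_i)}$. Let $Q$ be $\pi(D)$ divided by the greatest common divisor of its coefficients. The coefficients of $Q$ are non-negative integers and at least two of them are positive, so $Q(1)\geq 2$.

By Proposition~\ref{prop:divides} and Lemma~\ref{lemma:onevariable}, $Q$ divides the integer polynomial $\pi(C)$ in $\CC[x]$, and hence in $\QQ[x]$. As $Q$ is primitive, Gauss's lemma shows that it does so in $\ZZ[x]$. Setting $x=1$ and using~\eqref{eq:sum}, we find that $Q(1)$ divides $\sum_n c_n=-1$. This contradiction proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:RS}. \qed

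\section{Concluding Remarks}

Even under the hypothesis of Theorem~\ref{thm:RS}, the finiteness of $DE$ does not imply that of $E$. For the coefficients $(2,3,10,15)$ we have $D=(2^{-s}+3^{-s})(1+5^{-s})$, and the infinite series $E=\sum_{j\geq 0}(-1)^j5^{-js}$ gives $DE=2^{-s}+3^{-s}$. This is why Lemma~\ref{lemma:onevariable} works with one prime only. The same coefficients show that the finiteness statement in Lemma~4.3 of the arXiv version of~\cite{RueSpiegel} needs a further hypothesis. In its notation, with $(q_1,q_2,q_3)=(2,3,5)$, the values $v_{(0,0,j)}=(-1)^j$, extended by zero, form a regular structure that is homogeneous outside $(1,1,0)$ and yet has infinite support. By the proof above, the statement of Theorem~\ref{thm:RS} is unaffected.

Exact constancy is essential in both theorems. T\'afula~\cite{Tafula} has constructed, for every co-prime pair $(k_1,k_2)\neq(1,1)$, a set whose representation function is bounded and eventually positive.

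Finally, Theorem~\ref{thm:main} does not settle the problem of S\'ark\"ozy and S\'os: it says nothing about $(2,3,4)$, or about tuples containing a $1$. Proposition~\ref{prop:divides} holds for all coefficients, however, and may be a useful starting point in those cases.

\begin{thebibliography}{9}

\bibitem{CillerueloRue}
J.~Cilleruelo and J.~Ru\'e.
On a question of S\'ark\"ozy and S\'os for bilinear forms.
\emph{Bull. Lond. Math. Soc.}, 41(2):274--280, 2009.

\bibitem{Dirac}
G.~A. Dirac.
Note on a problem in additive number theory.
\emph{J. London Math. Soc.}, 26:312--313, 1951.

\bibitem{KissSandor}
S.~Z. Kiss and C.~S\'andor.
Unique representations of integers by linear forms.
\emph{J. Combin. Theory Ser. A}, 213:106007, 2025.

\bibitem{LiMa}
Y.~Li and L.~Ma.
A question of S\'ark\"ozy and S\'os on representation functions.
arXiv:1108.5832, 2011.

\bibitem{Moser}
L.~Moser.
An application of generating series.
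\emph{Math. Mag.}, 35:37--38, 1962.

\bibitem{Rue}
J.~Ru\'e.
On polynomial representation functions for multivariate linear forms.
\emph{European J. Combin.}, 34:1429--1435, 2013. arXiv:1104.2716.

\bibitem{RueSpiegel}
J.~Ru\'e and C.~Spiegel.
On a problem of S\'ark\"ozy and S\'os for multivariate linear forms.
\emph{Rev. Mat. Iberoam.}, 36(7):2107--2119, 2020. arXiv:1802.07597.

\bibitem{SarkozySos}
A.~S\'ark\"ozy and V.~T. S\'os.
On additive representation functions.
In \emph{The Mathematics of Paul Erd\H{o}s I}, volume~13 of \emph{Algorithms Combin.}, pages 129--150. Springer, Berlin, 1997.

\bibitem{Tafula}
C.~T\'afula.
Bounded asymptotic bases for linear forms.
arXiv:2609.11848, 2026.

\end{thebibliography}

\end{document}
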